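\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\newcommand{\inv}{^{-1}}
\newcommand{\cls}[1]{\langle#1\rangle}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Handle reduction of random braid words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{braid group; braid ordering; handle reduction; Dehornoy floor; random walk; average-case complexity}

\subjclass{20F36, 20F60, 20F10, 60G50, 68Q25}

\begin{abstract}
We analyse handle reduction on random $n$-strand braid words of length~$\ell$, for fixed $n \ge 3$. Its behaviour depends on the speed~$\rho$ at which the word crosses the powers of~$\D_n^2$ in the braid ordering. For $\rho \ne 0$, in particular for any bias in favour of one sign, with high probability every reduction strategy stops after polynomially many steps. For $\rho = 0$, in particular for uniformly random words, every strategy needs at least a constant times $\ell^{3/2}$ steps. The exponent $3/2$ is attained by the standard strategy on $3$~strands. For every~$n$, it is the exact exponent for the number of braid relations needed to make the word $\s$-definite.
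\end{abstract}

\maketitle

This paper studies the cost of deciding the braid ordering by rewriting words. We relate that cost to the position of the prefixes of a word among the powers of Garside's braid~$\D_n$, and deduce upper and lower bounds for handle reduction on random inputs.

Handle reduction was introduced by P.\,Dehornoy in~\cite{Dfo}. It transforms a braid word into a $\s$-definite one, that is, a word in which the generator of largest index occurs with one sign only. It therefore solves the word problem of~$B_n$ and decides the standard ordering. The method is very fast in experiments, but for $n \ge 4$ the published upper bound for the number of steps is exponential in the length of the input; see~\cite{Dhp, DDRW}. In~\cite{Dhh}, Dehornoy computed the largest number of main generators in a $\s$-positive word drawn in the Cayley graph of~$\D_n^d$, which is the quantity behind that bound. It is exponential in~$d$, so this route cannot give a polynomial estimate. The experiments are made on random words, and to our knowledge the number of steps on such words has not been analysed, even for $n = 3$.

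Here we fix $n \ge 3$ and choose $\ell$~letters independently, each letter~$\s_i^{\pm1}$ having positive probability. The braids~$\D_n^{2k}$ cut the ordered group~$B_n$ into intervals, and the index of the interval containing a braid is called its floor. The floor of the random word is $\rho\ell + o(\ell)$ for a constant~$\rho$, the \emph{drift}. It vanishes if opposite letters are equally likely, and it is nonzero if each~$\s_i$ is more likely than~$\s_i\inv$, by however little. We prove the following.

- $(i)$ For $\rho \ne 0$ and every~$n$, with probability tending to~$1$, \emph{all} sequences of handle reductions have length polynomial in~$\ell$ (Proposition~\ref{P:Poly}).

- $(ii)$ For $\rho = 0$ and every~$n$, \emph{all} sequences of handle reductions that reach a $\s$-definite word have length at least of order~$\ell^{3/2}$ (Proposition~\ref{P:Lower}).

- $(iii)$ For $\rho = 0$ and every~$n$, the least number of braid relations needed to reach a $\s$-definite word has order exactly~$\ell^{3/2}$ (Proposition~\ref{P:Optimal}).

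- $(iv)$ For $n = 3$, the strategy that always reduces the leftmost handle takes on average $O(\ell)$ steps for $\rho \ne 0$, and $\Theta(\ell^{3/2})$ steps for $\rho = 0$ (Proposition~\ref{P:Three}).

Thus the expected polynomial bound holds for almost all words of a biased distribution, whatever the strategy and the number of strands. On the other hand, Bell and Schleimer solve the word problem in quasi-linear time in the worst case~\cite{BeS}. By~$(ii)$, handle reduction is asymptotically slower than their method even on average, and by~$(iii)$ this is true of every method that reaches a $\s$-definite word by applying relations one at a time.

These results do not settle the worst-case problem. For $n \ge 4$ we neither prove nor disprove a polynomial bound valid for all words, and we obtain no new upper bound for handle reduction itself when $n \ge 4$ and $\rho = 0$.

Several ingredients are known. The floor is due to Malyutin and Netsvetaev~\cite{MaN}. Limit theorems for quasimorphisms along random walks appear in~\cite{BjH, Mal}, and random $3$-braids are studied in~\cite{MaM}; we reprove the few estimates of this kind that we need. The renewal argument of Section~\ref{S:Drift} follows the pattern of regeneration times~\cite{SzZ}. Bounding a number of relations from below by a planar area is a standard device for Dehn functions; see~\cite{You} for averaged versions. We also use the linear progress theorem of Maher and Tiozzo~\cite{MaT} and Fromentin's short $\s$-definite expressions~\cite{Fro}.

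The paper has four sections. Section~\ref{S:Back} sets the notation and describes the effect of a reduction on the cosets of~$B_{n-1}$ visited by a word. Section~\ref{S:Drift} treats the case $\rho \ne 0$, and Section~\ref{S:Area} the case $\rho = 0$. Section~\ref{S:Three} gives the finer analysis for $3$~strands.

\section{Background and preliminary results}
\label{S:Back}

Throughout, $n \ge 3$ is fixed and words are words in the letters $\s_i^{\pm1}$, $1 \le i < n$. We use the same symbol for a word and for the braid it represents. The letters $\s_{n-1}^{\pm1}$ are called \emph{main}. We write $z$ for the central braid~$\D_n^2$, and fix a positive word~$\zeta$ representing it. The \emph{mirror} map~$\iota$ exchanges $\s_i$ and~$\s_i\inv$ for every~$i$. It induces an automorphism of~$B_n$ with $\iota(z) = z\inv$. The symbols $c, C$ denote positive constants that may change from line to line. They may depend on~$n$ and on the distribution of letters, but not on lengths.

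\subsection{Classes and floor}

For $x$ in~$B_n$, the coset $xB_{n-1}$ is called the \emph{class} of~$x$ and is denoted~$\cls{x}$. We put $\cls{x} < \cls{y}$ if $x\inv y$ has an expression that contains~$\s_{n-1}$ and not~$\s_{n-1}\inv$. We use two standard facts about the braid ordering~\cite{DDRW}. First, by Properties~A and~C, this relation is a linear ordering of the classes, invariant under left multiplication. Next, Laver's subword property gives
\begin{equation} \label{E:Subword}
\cls{xy} \le \cls{x\s_i y}
\end{equation}
for all $x, y$ and~$i$. The mirror map reverses the ordering of classes.

\begin{defi}
The \emph{floor}~$\fl{x}$ of a braid~$x$, or of its class, is the integer~$k$ satisfying $\cls{z^k} \le \cls{x} < \cls{z^{k+1}}$.
\end{defi}

\begin{lemm} \label{L:Floor}
The floor is well defined. For all braids~$x, y$, all integers~$k$ and every letter~$s$, we have
\begin{gather*}
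\fl{xz^k} = \fl{x} + k, \qquad \fl{x} + \fl{y} \le \fl{xy} \le \fl{x} + \fl{y} + 1,\\
\fl{s} \in \{-1, 0\}, \qquad \fl{\iota(x)} + \fl{x} \in \{-1, 0\}.
\end{gather*}
In particular, appending a letter changes the floor by at most~$1$, and replacing one letter of a word changes it by at most~$3$.
\end{lemm}

\begin{proof}
The braids $zs^{\pm1}$ are positive and involve~$\s_{n-1}$, so we have $\cls{z\inv} < \cls{s} < \cls{z}$. Assume $\cls{z^j} \le \cls{x}$ and $\cls{z^k} \le \cls{y}$. As $z$ is central, we get $\cls{xy} \ge \cls{xz^k} = \cls{z^kx} \ge \cls{z^{j+k}}$. The same computation applies to strict upper bounds. This gives the existence of the floor, by induction on the length, and the first three formulas. The last one follows by applying~$\iota$ to the inequalities that define~$\fl{x}$.
\end{proof}

\subsection{Handle reduction}

As in~\cite{Dhh}, priority is given to the largest index; the conventions of~\cite{Dfo} are recovered by exchanging $\s_i$ and~$\s_{n-i}$.

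\begin{defi}
A \emph{$\s_i$-handle} is a word $\s_i^e v \s_i^{-e}$, with $e = \pm1$, in which $v$ contains no $\s_i^{\pm1}$ and no~$\s_{i+1}^{\pm1}$. It is \emph{permitted} if the letters $\s_{i-1}^{\pm1}$ of~$v$ all have the same sign. \emph{Reducing} a permitted handle means deleting its two ends and replacing each letter~$\s_{i-1}^d$ of~$v$ with $\s_{i-1}^{-e}\s_i^d\s_{i-1}^e$. The reduction is called \emph{main} if $i = n-1$.
\end{defi}

Some authors also forbid in~$v$ all letters of index larger than~$i+1$. This only restricts the available reductions, so our results about all strategies cover that variant too.

A word without handles is $\s$-definite. In a word that contains handles, the one whose right end comes first is permitted. Always reducing that handle is the \emph{leftmost strategy}. We shall use the following worst-case bound.

\begin{prop}[\cite{Dfo}] \label{P:Exp}
Every sequence of handle reductions from a word of length~$\ell$ has at most $2^{C\ell}$ steps.
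\end{prop}

The \emph{trajectory} of a word is the sequence of the classes of its prefixes, consecutive repetitions being removed. It moves up at each letter~$\s_{n-1}$ and down at each letter~$\s_{n-1}\inv$. Two classes are called \emph{adjacent} if they are $\cls{x}$ and $\cls{x\s_{n-1}}$ for some braid~$x$.

\begin{lemm} \label{L:Traj}
A reduction that is not main does not change the trajectory. A main reduction replaces three consecutive terms $P^-, P, P^+$ with a monotone sequence from~$P^-$ to~$P^+$, all terms of which are adjacent to~$P$.
\end{lemm}

\begin{proof}
Let $\s_i^e v\s_i^{-e}$ be the handle, and let $x$ be the prefix that precedes it.

Assume $i < n-1$. Call a letter of the handle or of its reduct \emph{low} if its index is at most~$i$, and \emph{high} otherwise. High letters have index at least~$i+2$. So low letters commute with high ones, and they lie in~$B_{n-1}$. Hence, for a prefix~$p$ of the handle or of its reduct, $\cls{xp}$ depends only on the subword of high letters of~$p$. The reduction does not change the sequence of high letters.

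Assume $i = n-1$, and put $P = \cls{x\s_i^e}$. The reduction replaces each letter of~$v$ with an expression of its conjugate under~$\s_i^e$. So the classes visited by the reduct are the classes $\cls{x\s_i^e p\s_i^{-e}}$ with $p$ a prefix of~$v$. Each is adjacent to $\cls{x\s_i^e p}$, which is~$P$. As the handle is permitted, all main letters of the reduct have the same sign.
\end{proof}

\subsection{Random words}

Let $\mu$ be a probability distribution on the letters that gives each of them positive weight. Let $s_1, s_2, \dots$ be independent letters with distribution~$\mu$. We put
$$x_t = s_1 \cdots s_t \qquad\text{and}\qquad h_t = \fl{x_t},$$
and we call $x_\ell$ the \emph{random word} of length~$\ell$.

\begin{lemm} \label{L:Drift}
There is a number~$\rho$, called the \emph{drift} of~$\mu$, such that, for $t \ge 1$ and $y \ge 0$,
\begin{equation} \label{E:Conc}
\vert\EE h_t - \rho t\vert \le 1, \qquad \PP(\vert h_t - \EE h_t\vert \ge y) \le 2e^{-2y^2/(9t)}.
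\end{equation}
If $\mu(\s_i) = \mu(\s_i\inv)$ holds for every~$i$, then $\rho = 0$. If $\mu(\s_i) > \mu(\s_i\inv)$ holds for every~$i$, then $\rho > 0$. The mirror distribution has drift~$-\rho$.
\end{lemm}

\begin{proof}
By Lemma~\ref{L:Floor}, $\EE h_t$ is superadditive and $\EE h_t + 1$ is subadditive. This gives the first inequality. The second is the bounded differences inequality~\cite{McD}. The claims about mirror and symmetric distributions follow from Lemma~\ref{L:Floor}.

Assume $\mu(\s_i) > \mu(\s_i\inv)$ for every~$i$. We obtain a word with distribution~$\mu$ by drawing a word for the average of~$\mu$ and its mirror, and then turning each letter~$\s_i\inv$ into~$\s_i$, independently, with a suitable positive probability. Cut the word into blocks of length~$\vert\zeta\vert$. With a fixed probability $p > 0$, a block is initially~$\iota(\zeta)$ and is turned into~$\zeta$. Each such change multiplies the braid by~$z^2$, and so adds~$2$ to the floor. By~\eqref{E:Subword}, the other changes do not decrease the floor. Hence $\rho \ge 2p/\vert\zeta\vert$.
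\end{proof}

\begin{lemm} \label{L:Spread}
For $t \ge \vert\zeta\vert$, the variance of~$h_t$ lies between $ct$ and~$Ct$. For $t \ge 1$ and every~$k$, we have $\PP(h_t = k) \le C/\sqrt{t}$.
\end{lemm}

\begin{proof}
The upper bound on the variance follows from~\eqref{E:Conc}. Cut the word into blocks of length~$\vert\zeta\vert$, and call a block special if it is $\zeta$ or~$\iota(\zeta)$. Condition on the positions of the special blocks and on all letters outside them. As $z$ is central, $h_t$ is then a constant plus a sum of independent signs~$\pm1$, one for each special block, with a fixed nondegenerate distribution. The number of special blocks is binomial, with mean at least~$ct$ for $t \ge \vert\zeta\vert$. Both claims follow.
\end{proof}

\section{A polynomial bound for nonzero drift}
\label{S:Drift}

We show that a word with positive drift is cut into short segments by subwords that no reduction can ever modify or cross.

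\subsection{Gates}

Let $E$ denote the word $\s_{n-1}\cdots\s_2\s_1\s_1\s_2\cdots\s_{n-1}$, whose length is $2n-2$.

\begin{defi}
In a word $uEv$, the displayed occurrence of~$E$ is called a \emph{gate} if every prefix of~$u$ has class at most~$\cls{u}$ and every prefix of~$v$ has class at least~$\cls{1}$. The word~$v$ may be infinite. The \emph{segments} of a finite word are its maximal subwords made of letters that belong to no gate.
\end{defi}

\begin{lemm} \label{L:Gate}
No handle contains a letter of a gate, and a gate remains a gate after any reduction. Hence every sequence of reductions from a word is a shuffle of sequences of reductions from its segments.
\end{lemm}

\begin{proof}
Consider a gate in~$uEv$. The last main letter of~$u$, if any, is positive, since otherwise the prefix before it would have class larger than~$\cls{u}$. Similarly, the first main letter of~$v$, if any, is positive.

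Suppose that a $\s_i$-handle contains a letter of~$E$. As $E$ is positive, the handle begins in~$u$ or ends in~$v$. Assume that it begins in~$u$; the other case is symmetric. For $i = n-1$, its ends are the last main letter of~$u$ and the first letter of~$E$. Both are positive, a contradiction. For $i < n-1$, it extends at least to the first letter~$\s_i$ of~$E$. It then contains the preceding letter, which is~$\s_{i+1}$, again a contradiction.

So a reduction takes place inside~$u$ or inside~$v$. By Lemma~\ref{L:Traj}, every new class lies between two old classes of the same word, so both conditions of the definition persist.
\end{proof}

\subsection{Frequency of gates}

\begin{lemm} \label{L:Renewal}
Assume $\rho > 0$. For all $t, j \ge 0$, the probability that no gate of the infinite word $s_1s_2\cdots$ begins at one of the letters $s_{t+1}, \dots, s_{t+j}$ is at most~$Ce^{-cj}$.
\end{lemm}

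\begin{proof}
By~\eqref{E:Conc}, for each fixed~$K$, the probability of $h_t \le K$ decreases exponentially in~$t$. In particular $h_t$ tends to~$+\infty$ almost surely.

Call a time~$t$ a \emph{record} if $\cls{x_r} \le \cls{x_t}$ holds for all $r \le t$. If $[t, t+j]$ contains no record, the largest class up to time~$t+j$ is reached at some $r < t$, and we have $\fl{x_r\inv x_{t+j}} \le 0$. This floor has the distribution of~$h_{t+j-r}$. Summing over~$r$ gives
\begin{equation} \label{E:Record}
\PP(\text{no record in $[t, t+j]$}) \le Ce^{-cj}.
\end{equation}

Let $S$ be the event that the infinite word begins with a gate. Choose $r \ge 0$ such that $\inf_t h_t \ge -r$ has positive probability. If the word begins with~$E\zeta^r$ and all prefixes of the remainder have floor at least~$-r$, then $S$ occurs. Hence $\PP(S) > 0$.

The failure of~$S$ is detected at a stopping time~$F$. Namely, $F = 2n-2$ if the word does not begin with~$E$, and otherwise $F$ is the first time $t > 2n-2$ with $\cls{x_t} < \cls{E}$. We put $F = \infty$ on~$S$. In the second case we have $h_F \le \fl{E}$, whence $\PP(j \le F < \infty) \le Ce^{-cj}$. For finite~$F$, let $D$ be the first record not earlier than~$F$. If $F < j$ and $D > 2j$, there is no record in~$[j, 2j]$. By~\eqref{E:Record}, $D$ therefore has an exponential tail on the complement of~$S$. As that complement has probability less than~$1$, there is $\theta > 0$ with
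$$\varphi := \EE\bigl(e^{\theta D}\,\mathbf{1}_{F < \infty}\bigr) < 1.$$

Now let $T$ be the first record not earlier than~$t$, and test the event~$S$ for the word that follows time~$T$. In case of failure, wait for the corresponding time~$D$ and test again, and so on. The ordering of classes is left invariant. So each test starts at a record of the whole word, and a successful test gives a gate of the whole word. By the strong Markov property, the starting time~$T'$ of the first successful test satisfies $\EE e^{\theta(T'-T)} = \PP(S)/(1-\varphi)$. So $T' - T$ has an exponential tail. So does $T - t$, by~\eqref{E:Record}, and the lemma follows.
\end{proof}

A gate of the infinite word that fits inside~$x_\ell$ is a gate of~$x_\ell$. Hence, for $\rho > 0$,
\begin{equation} \label{E:Segment}
\PP(\text{$s_{t+1}, \dots, s_{t+m}$ lie in one segment of~$x_\ell$}) \le Ce^{-cm},
\end{equation}
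uniformly in $t$ and~$\ell$.

\begin{prop} \label{P:Poly}
Assume $n \ge 3$ and $\rho \ne 0$. For every~$q$ there is a constant~$K$ such that, for $\ell$ large enough, the following holds with probability at least $1 - \ell^{-q}$: every sequence of handle reductions from the random word of length~$\ell$ has at most $\ell^K$ steps.
\end{prop}

\begin{proof}
The mirror map commutes with handle reduction, so we may assume $\rho > 0$. By~\eqref{E:Segment}, there is~$K'$ such that, with probability at least $1 - \ell^{-q}$, all segments of~$x_\ell$ have length at most $K'\log_2\ell$. There are at most $\ell$ segments. By Lemma~\ref{L:Gate} and Proposition~\ref{P:Exp}, every sequence of reductions then has at most $\ell\cdot 2^{CK'\log_2\ell}$ steps.
\end{proof}

\begin{rema}
The size of~$K$ comes only from Proposition~\ref{P:Exp}. Any subexponential worst-case bound would turn $\ell^K$ into~$\ell^{1+o(1)}$.
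\end{rema}

\section{The exponent $3/2$ for zero drift}
\label{S:Area}

For zero drift, the floor of the prefixes oscillates with amplitude of order~$\sqrt{\ell}$, whereas it is monotone along a $\s$-definite word. We show that removing these oscillations has a cost proportional to their area.

An \emph{elementary move} on a word consists in applying one defining relation of~$B_n$, in either direction, or in inserting or deleting a subword~$ss\inv$. We denote by~$\delta(w)$ the least number of elementary moves that transform~$w$ into a $\s$-definite word.

\subsection{The area of a word}

Let $X$ be the curve graph of the disk with $n$~punctures; for $n = 3$ this is the Farey graph. Let $\gamma$ be the round curve that surrounds the first $n-1$ punctures, and put $d(x) = d_X(\gamma, x\gamma)$. As $B_{n-1}$ fixes~$\gamma$, the number~$d(x)$ depends only on~$\cls{x}$, and appending a letter changes it by a bounded amount.

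The graph~$X$ is Gromov hyperbolic, and the action of~$B_n$ on it is non-elementary~\cite{MM}. So the linear progress theorem \cite[Theorem~1.2]{MaT} applies: there is a constant $L > 0$ such that, almost surely,
\begin{equation} \label{E:Progress}
d(x_t)/t \to L.
\end{equation}

We map the class~$\cls{x}$ to the point $(d(x), \fl{x})$ of the plane. There is a constant~$R$ such that adjacent classes have images at distance at most~$R$.

\begin{defi}
For a word~$w$, let $\Pi(w)$ be the closed polygon that joins the images of the successive terms of its trajectory and returns to the origin along a straight segment. The \emph{band} of~$w$ is the set of points whose ordinate lies between $0$ and~$\fl{w}$, inclusive. The \emph{area}~$A(w)$ is the measure of the set of points outside the band around which $\Pi(w)$ has nonzero winding number.
\end{defi}

\begin{lemm} \label{L:Area}
A sequence of handle reductions from~$w$ to a $\s$-definite word contains at least $A(w)/(\pi R^2)$ main reductions. Moreover, we have $\delta(w) \ge A(w)/(9\pi R^2)$.
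\end{lemm}

\begin{proof}
Equivalent words have the same band. If $w'$ is $\s$-definite, its trajectory is monotone. So $\Pi(w')$ lies in the band, and $A(w') = 0$.

By Lemma~\ref{L:Traj}, a reduction that is not main leaves the polygon unchanged. A main reduction replaces a subpath with another one having the same ends, and both lie in a disk of radius~$R$. Winding numbers around the points outside that disk do not change, so $A$ decreases by at most~$\pi R^2$. An elementary move involves subwords of length at most~$3$, so the same argument applies with a disk of radius~$3R$.
\end{proof}

\subsection{The lower bound}

Let $W$ be a standard Brownian motion on~$[0,1]$. Let $H_\ell$ be the piecewise affine function on~$[0,1]$ with $H_\ell(t/\ell) = h_t/\sqrt{\ell}$ for $0 \le t \le \ell$.

\begin{lemm} \label{L:Donsker}
Assume $\rho = 0$. There is $\kappa_0 > 0$ such that every sequence of lengths tending to infinity has a subsequence along which $H_\ell$ converges in distribution, for the uniform topology, to~$\kappa W$ for some $\kappa \ge \kappa_0$.
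\end{lemm}

\begin{proof}
Let $m$ be the integer part of~$\ell^{2/3}$. Cut the word into blocks of length~$m$, and let $\xi_1, \xi_2, \dots$ be their floors. These are independent and distributed like~$h_m$. By~\eqref{E:Conc}, we have $\vert\EE\xi_j\vert \le 1$ and $\EE\xi_j^4 \le Cm^2$. By Lemma~\ref{L:Spread}, we may pass to a subsequence along which $\mathrm{Var}(h_m)/m$ tends to a limit~$\kappa^2$, with $\kappa$ at least a fixed $\kappa_0 > 0$. Lyapunov's condition holds, so the invariance principle for triangular arrays shows that the centred partial sums of the~$\xi_j$, divided by~$\sqrt{\ell}$, converge to~$\kappa W$.

There are $O(\ell^{1/3})$ blocks. By Lemma~\ref{L:Floor} and the bound on~$\EE\xi_j$, the $k$th centred partial sum differs from~$h_{km}$ by~$O(\ell^{1/3})$. Finally, by~\eqref{E:Conc}, with probability tending to~$1$ the floor varies by at most~$\ell^{2/5}$ inside every block. Both errors are~$o(\sqrt{\ell})$.
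\end{proof}

\begin{prop} \label{P:Lower}
Assume $n \ge 3$ and $\rho = 0$. For every $\varepsilon > 0$ there is $a > 0$ such that, for $\ell$ large enough, the following holds with probability at least $1 - \varepsilon$: every sequence of handle reductions from~$x_\ell$ to a $\s$-definite word contains at least $a\ell^{3/2}$ main reductions, and $\delta(x_\ell) \ge a\ell^{3/2}$. In particular, the expected number of steps of any strategy is at least~$c\ell^{3/2}$ for large~$\ell$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:Area}, it suffices to bound~$A(x_\ell)$ from below. It also suffices to do so along the subsequences of Lemma~\ref{L:Donsker}, with a constant that does not depend on the subsequence.

Divide abscissas by~$L\ell$ and ordinates by~$\sqrt{\ell}$, and parametrize the polygon by~$t/\ell$. By~\eqref{E:Progress} and Lemma~\ref{L:Donsker}, $\Pi(x_\ell)$ converges in distribution to the graph of~$\kappa W$, closed by its chord. By Skorokhod's representation theorem, we may assume that the convergence is uniform almost surely.

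Let $I$ be the closed interval with ends $0$ and~$W_1$. Consider a point $(\tau, \kappa y)$ with $0 < \tau < 1$ and with $y$ strictly between $I$ and~$W_\tau$. It lies between the graph and the chord, so the limit curve has winding number~$\pm1$ around it. Hence, for $\ell$ large, so does the rescaled polygon, and the point lies outside the rescaled band. Fatou's lemma gives
$$\liminf_\ell \frac{A(x_\ell)}{L\ell^{3/2}} \ge \kappa_0 J, \qquad\text{with}\quad J = \int_0^1 \mathrm{dist}(W_\tau, I)\,d\tau.$$
Almost surely $W$ takes both signs, whereas $0$ is an end of~$I$. So $J > 0$ almost surely. It remains to choose $b > 0$ with $\PP(J > b) > 1 - \varepsilon$, and to take for~$a$ a small enough multiple of~$L\kappa_0 b$.
\end{proof}

\subsection{A matching upper bound}

We use two known results. Every braid given by a word of length~$m$ has a $\s$-definite expression of length at most $6(n-1)^2m$ \cite[Theorem~1]{Fro}. As $B_n$ is automatic~\cite{Eps}, two equivalent words of length at most~$m$ are connected by at most $Cm^2$ elementary moves.

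Applied to the whole word, these results give a quadratic bound. We do better by using the floor as a reserve: each of its units pays for one cut in the word.

\begin{lemm} \label{L:Cut}
Let $w$ be a word of length~$\ell$ with $\vert\fl{w}\vert \ge 2$, and let $M$ be the largest absolute value of the floor of a prefix of~$w$. Then we have
$$\delta(w) \le C\Bigl(\ell M + \frac{\ell^2}{\vert\fl{w}\vert}\Bigr).$$
\end{lemm}

\begin{proof}
The mirror of an elementary move is a product of boundedly many elementary moves, and $\iota$ changes absolute values of floors by at most~$1$. So it suffices to prove the bound when $H = \fl{w}$ is at least~$1$. We have $H \le M \le \ell$.

Write $w = w_1 \cdots w_H$, where each~$w_j$ has length at most~$2\ell/H$. Put $k_j = \fl{w_j}$, $S_0 = 0$ and $S_j = k_1 + \dots + k_j$. For $j \ge 1$, Lemma~\ref{L:Floor} gives $0 \le \fl{w_1 \cdots w_j} - S_j \le j - 1$. We deduce $\vert S_j\vert \le 2M$ and $S_H \ge 1$.

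Insert $\zeta^{-S_j}\zeta^{S_j}$ after each~$w_j$. Then move each word~$\zeta^{S_{j-1}}$ to the right across~$w_j$, and cancel. Moving~$\zeta^{\pm1}$ across one letter takes a bounded number of moves, so in $O(\ell M)$ moves we reach the word
$$(w_1\zeta^{-k_1})\,(w_2\zeta^{-k_2}) \cdots (w_H\zeta^{-k_H})\,\zeta^{S_H}.$$
Each parenthesis has length~$O(\ell/H)$, because $\vert k_j\vert$ is at most the length of~$w_j$. So it can be made $\s$-definite in $O(\ell^2/H^2)$ moves. It has floor~$0$, hence class at least~$\cls{1}$, so the result contains no~$\s_{n-1}\inv$. After treating the $H$~parentheses, we have a word that contains~$\s_{n-1}$ and not~$\s_{n-1}\inv$.
\end{proof}

\begin{prop} \label{P:Optimal}
Assume $n \ge 3$ and $\rho = 0$. For every $\varepsilon > 0$ there are $a, b > 0$ such that, for $\ell$ large enough,
$$\PP\bigl(a\ell^{3/2} \le \delta(x_\ell) \le b\ell^{3/2}\bigr) \ge 1 - \varepsilon.$$
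\end{prop}

\begin{proof}
The lower bound is Proposition~\ref{P:Lower}. By Lemma~\ref{L:Donsker}, the variables $\max_{t \le \ell}\vert h_t\vert/\sqrt{\ell}$ form a tight family. By Lemma~\ref{L:Spread}, the probability of $\vert h_\ell\vert \le \eta\sqrt{\ell}$ is at most~$C\eta$ for large~$\ell$. So, with probability as close to~$1$ as we wish, both terms in Lemma~\ref{L:Cut} are~$O(\ell^{3/2})$.
\end{proof}

\section{The leftmost strategy on three strands}
\label{S:Three}

We now assume $n = 3$, and write $\D$ for~$\D_3$. We shall see that handle reduction moves certain marked points of the word by~$\D^{\pm1}$, and that the number of steps is essentially the number of these moves.

\subsection{Corners}

\begin{defi}
The letters $\s_2$ and~$\s_1\inv$ have \emph{type~L}, and the letters $\s_1$ and~$\s_2\inv$ have \emph{type~R}. A \emph{corner} of a word is a pair of consecutive letters of the same type. Its \emph{position} is the braid represented by the prefix that ends with the first of these two letters.
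\end{defi}

The permitted handles are the words~$ss\inv$ and the words $\s_2^e\s_1^k\s_2^{-e}$ with $k \ne 0$.

\begin{lemm} \label{L:Corner}
Deleting a subword~$ss\inv$ may remove corners, but creates none and changes no position. Reducing $\s_2^e\s_1^k\s_2^{-e}$, with $k \ne 0$, preserves all corners. It multiplies the positions of exactly $\vert k\vert$ of them by~$\D^{-e}$ on the right, and fixes the other positions.
\end{lemm}

\begin{proof}
The letters $s$ and~$s\inv$ have different types. In a subword $r s s\inv r'$, the letters $r$ and~$r'$ have the same type if and only if exactly one of $rs$ and~$s\inv r'$ is a corner. In that case we identify this corner with~$rr'$, which has the same position. In all other cases the corners that involve $s$ or~$s\inv$ disappear.

For the second statement, we may assume $e = 1$ by applying the mirror map. Let $x$ be the prefix before the handle. The handle and its reduct both begin with a letter of type~L and end with a letter of type~R, so only the corners inside them are affected.

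For $k > 0$, the corners of the handle have positions $x\s_2\s_1^j$ with $1 \le j \le k$. The reduct $(\s_1\inv\s_2\s_1)^k$ has one corner in each factor, at the position
$$x\,(\s_2\s_1^{j-1}\s_2\inv)\,\s_1\inv = x\s_2\s_1^j\,\D\inv.$$
For $k < 0$, the corners of the handle have positions $x\s_2\s_1^{-j}$ with $0 \le j < \vert k\vert$. The reduct $(\s_1\inv\s_2\inv\s_1)^{\vert k\vert}$ has one corner in each factor, at the position
$$x\,(\s_2\s_1^{-j}\s_2\inv)\,\s_1\inv\s_2\inv = x\s_2\s_1^{-j}\,\D\inv. \qedhere$$
\end{proof}

We say that the $\vert k\vert$ corners make one \emph{move}, \emph{down} for $e = 1$ and \emph{up} for $e = -1$. Two moves in the same direction change the floor of a position by exactly~$1$.

\begin{exam}
The handle $\s_2\s_1^2\s_2\inv$ has corners at $\s_2\s_1$ and~$\s_2\s_1^2$. Its reduct $\s_1\inv\s_2\s_1\s_1\inv\s_2\s_1$ has corners at $\s_1\inv$ and~$\s_1\inv\s_2$, which are the previous positions multiplied by~$\D\inv$. Both survive the deletion of~$\s_1\s_1\inv$.
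\end{exam}

A reduction that moves $j \ge 0$ corners increases the length by $2j - 2$. So, if $N$~reductions lead from a word of length~$\ell$ to a word of length~$\ell'$ and make $K$~moves in all, we have
\begin{equation} \label{E:Count}
N = K + \tfrac12(\ell - \ell').
\end{equation}

\subsection{Counting the steps}

\begin{lemm} \label{L:Leftmost}
Let $s_1 \cdots s_\ell$ be any $3$-strand word, let $h_t$ be the floor of its prefix~$x_t$ of length~$t$, and let $Z$ be the number of times $t < \ell$ with $h_t \in \{-1, 0\}$. Then the leftmost strategy stops after at most
$$2\sum_{t < \ell}\vert h_t\vert + 3\ell Z + 4\ell$$
steps. In particular, it stops after at most $8\ell^2$ steps.
\end{lemm}

\begin{proof}
The strategy works in phases. Phase~$t$ starts with a word $u_{t-1}s_t \cdots s_\ell$, where $u_{t-1}$ has no handle and represents~$x_{t-1}$. It reduces the prefix~$u_{t-1}s_t$ to a word~$u_t$ without handles. Corners can move in this phase in two cases only.

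In the first case, $u_{t-1}$ contains~$\s_2$ and $s_t$ is~$\s_2\inv$. We call the phase \emph{descending}. We have $h_{t-1} \ge 0$, hence $h_t \ge -1$. Throughout the phase, all letters~$\s_2$ of the prefix precede all its letters~$\s_2\inv$, since a reduction preserves this property. So all moves go down. Moreover the trajectory of the prefix rises from~$\cls{1}$ and then falls to~$\cls{x_t}$. Hence, after a move, the position of the corner has floor at least~$-1$.

In the second case, $u_{t-1}$ contains~$\s_2\inv$ and $s_t$ is~$\s_2$. We call the phase \emph{ascending}. We have $h_{t-1} \le -1$, hence $h_t \le 0$. Symmetrically, all moves go up, and after a move the position of the corner has floor at most~$0$.

Suppose that, among the phases of these two kinds, phases $t < t'$ are consecutive and of different kinds. As $h$ varies by at most~$1$ at each step, it takes one of the values $-1, 0$ at some time in $[t, t'-1]$. These intervals are disjoint, so the direction changes at most $Z$~times.

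Now follow one corner, with initial position~$x_t$, and group its moves into maximal runs of the same direction. The first run has at most $2\vert h_t\vert + 3$ moves, by the bounds on floors obtained above. A later downward run starts from floor at most~$0$ and stays at floor at least~$-1$, so it has at most $3$~moves. The same holds for a later upward run. So the corner makes at most $2\vert h_t\vert + 3 + 3Z$ moves. By Lemma~\ref{L:Corner}, every corner comes from the initial word, and~\eqref{E:Count} gives the first bound. The second follows from $\vert h_t\vert \le t$ and $Z \le \ell$.
\end{proof}

\begin{prop} \label{P:Three}
Assume $n = 3$, and let $N_\ell$ be the number of steps of the leftmost strategy on the random word of length~$\ell$. For $\rho \ne 0$, we have $\EE N_\ell \le C\ell$. For $\rho = 0$ and $\ell$ large enough, we have
$$c\,\ell^{3/2} \le \EE N_\ell \le C\,\ell^{3/2}.$$
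\end{prop}

\begin{proof}
Assume $\rho = 0$. The lower bound is Proposition~\ref{P:Lower}. By~\eqref{E:Conc}, we have $\EE\vert h_t\vert \le C\sqrt{t}$. By Lemma~\ref{L:Spread}, we have $\EE Z \le C\sqrt{\ell}$. The upper bound follows from Lemma~\ref{L:Leftmost}.

Assume $\rho \ne 0$, say $\rho > 0$. By Lemma~\ref{L:Gate}, the leftmost strategy acts on each segment as it would on that segment alone. Let $m_t$ be the length of the segment containing~$s_t$, with $m_t = 0$ if $s_t$ belongs to a gate. A segment of length~$m$ costs at most $8m^2$ steps by Lemma~\ref{L:Leftmost}, whence $N_\ell \le 8\sum_t m_t$. By~\eqref{E:Segment}, we have $\PP(m_t \ge m) \le Cme^{-cm}$. So $\EE m_t$ is bounded independently of $t$ and~$\ell$.
\end{proof}

\begin{rema}
The restriction to $3$~strands is used in Lemma~\ref{L:Corner}, which says that reduction creates no new corners. We know no analogue for $n \ge 4$. Proposition~\ref{P:Optimal} shows that no argument valid for all rewritings by braid relations can raise the exponent in Proposition~\ref{P:Lower}. Whether some strategy of handle reduction attains the exponent~$3/2$ on uniformly random words for $n \ge 4$ remains open.
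\end{rema}

\end{document}
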